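# Neuronal models with the same linear response may belong to different universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that the Greenberg & Hastings (GH) and Kinouchi & Copelli (KC) neuronal automata differ at high connectivity, where only the first has a discontinuous transition. Here we prove that they also differ in their critical scaling, at every mean degree $k\ge4$. We treat both models on fully rewired Watts-Strogatz networks with quenched weights, without a mean-field approximation. In terms of the distance $\varepsilon$ to the exact stability limit of the quiescent state, the two have identical linear responses to a spontaneous activation probability $h$. However, up to constant factors, the activity is $h/(\varepsilon+h^{1/2})$ in the KC model and $h/(\varepsilon+h^{1/3})$ in the GH model. The second law is proved for $\varepsilon\ge h^{2/5}$, a range that contains the scaling window $\varepsilon\sim h^{1/3}$. The GH model therefore has gap exponent 3 and response exponent 2/3, and is not in the mean-field directed percolation class. We also prove that quiescent and active states coexist in the GH model at large $k$, and never in the KC model.

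## I. Introduction

Cortical activity comes in bursts of all sizes, which suggests that the brain works close to a dynamical phase transition [1,2]. Much of the modeling of this idea rests on two cellular automata. In the GH model [3–5], a neuron fires when its summed input reaches a threshold. In the KC model [6], each active neuron excites each of its neighbors with some probability.

Sánchez Díaz *et al.* [7] simulated both on Watts-Strogatz networks. They found only continuous transitions in the KC model, whereas the GH transition becomes discontinuous at high connectivity and disorder. This leaves open whether the two continuous transitions are of the same kind.

The closest later work, by Almeira *et al.* [8], gives two conflicting indications. Their mean-field theory assigns to the GH model the directed percolation (DP) exponents of the KC model. Their simulations give finite-size exponents that match no known class, which they tentatively attribute to quenched disorder.

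In this article we derive the scaling of the activity in both models and show that it differs. The GH rule is kept in full, including summation of subthreshold inputs and random recovery. We remark from the outset that the results concern fully rewired networks, and that the GH exponents are obtained by approaching the critical point from the quiescent side.

The article is organized as follows. Section II defines the models, Sec. III states the results and gives the central derivation, and Sec. IV relates them to earlier work. The remaining proofs are in the Supplemental Material (Secs. S1–S5).

## II. Network, models and observables

### A. The interaction network

We use the Watts-Strogatz network [9] with rewiring probability $\pi=1$ and mean degree $k=2m\ge4$. Each of the $N$ nodes owns $m$ undirected links whose other ends are chosen at random. The weights $W_{xy}=W_{yx}$ are independent and quenched.

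As $N\to\infty$, the neighborhood of a random node $o$ converges to a branching tree with two types of site. The root, and every site reached through a link owned by its parent, is of type 1. The other sites are of type 2. A site of type 1 has $m$ children of type 1, and a site of type 2 has $m-1$. In addition, every site has a Poisson($m$) number of children of type 2. The mean offspring matrix and its largest eigenvalue are

$$
M=\begin{pmatrix}m&m\\ m-1&m\end{pmatrix},\qquad \kappa=m+\sqrt{m(m-1)}. \tag{1}
$$

We write $d(x,y)$ for the distance in the tree. Like every local limit of uniformly rooted finite networks, the weighted tree obeys the mass transport principle [10]:

$$
\mathbb E\sum_x\phi(o,x)=\mathbb E\sum_x\phi(x,o) \tag{2}
$$

for any nonnegative, isomorphism-invariant function $\phi$ of the weighted tree and two of its sites.

In both models a site is quiescent (state 0), active (state 1) or refractory, and all sites are updated in parallel. Let $\xi_x(t)$, $t\ge1$, be independent Bernoulli($h$) variables, where $h$ is the parameter called $r_1$ in Ref. [7]. If $\xi_x(t)=1$ we call $(x,t)$ a *trial*. A trial makes $x$ fire, that is, be active at time $t$, provided $x$ was quiescent at $t-1$.

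**1. GH model.** The weights are exponential with rate $\lambda$. A quiescent site also fires if the weights of its links to active neighbors sum to at least $T>0$. An active site becomes refractory (state 2). A site that is refractory at $t-1$ is quiescent at $t$ if $\eta_x(t)=1$, and otherwise stays refractory. The $\eta_x(t)$, $t\in\mathbb Z$, are independent Bernoulli($r_2$) variables with $0<r_2\le1$. We call a link *strong* if $W_{xy}\ge T$ and *weak* otherwise.

**2. KC model.** The weights are uniform on $[0,1]$. At each step and in each direction, a link transmits independently with probability $pW_{xy}$, where $p=2\sigma_p/(k-1)\le1$. A quiescent site also fires if an active neighbor transmits to it. It then runs through the states $1,2,\dots,n,0$, with $n\ge2$.

In both models, two firings of the same site are at least three steps apart.

### B. Observables

Let $\rho(t)$ be the expected fraction of active sites in the limit $N\to\infty$. Influence travels at most one link per step, so $\rho(t)$ is the probability that the root of the tree is active. The activity $f$ is the long-time average of $\rho(t)$. Every bound on $f$ below holds for both the upper and the lower limit of that average. Unless stated otherwise, the network starts from rest, with all sites quiescent.

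We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The positive constants $c$, $C$ and $h_0$ depend only on $k$, $r_2$ and $n$.

### C. Parametric exploration

Let $q$ be the probability that a random link passes an isolated spike. Thus $q=e^{-\lambda T}$ for GH and $q=p/2$ for KC. We compare the models at equal values of

$$
\varepsilon=1-\kappa q ,
$$

which vanishes at

$$
T_c=\frac{\ln\kappa}{\lambda},\qquad \sigma_c=\frac{k-1}{\kappa}. \tag{3}
$$

Let $\mathcal C$ be the cluster of the root in bond percolation with parameter $q$. In the GH model we take it to be the cluster of strong links. Put $V_x(s)=\sum_{y\in\mathcal C}e^{-s\,d(x,y)}$. Section S1 shows that, for $\varepsilon\ge0$, $0<s\le1$ and $A\ge1$,

$$
\mathbb E|\mathcal C|\lesssim\varepsilon^{-1},\quad
\mathbb E|\mathcal C|^2\lesssim\varepsilon^{-3},\quad
\mathbb E V_o(s)^2\lesssim s^{-3},\quad
\mathbb P(|\mathcal C|>A)\lesssim A^{-1/2}. \tag{4}
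$$

## III. Results

### A. Characterizing the transitions

At first order in $h$ the two models cannot be told apart.

**Result 1.** *In both models,*

$$
\lim_{h\to0}\frac fh=
\begin{cases}(1-kq+kq^2/2)^{-1},&\varepsilon>0,\\ \infty,&\varepsilon\le0.\end{cases} \tag{5}
$$

Hence Eq. (3) gives the exact stability limit of the quiescent state. The difference between the models lies in how this response saturates.

**Result 2.** *For $h\le h_0$,*

$$
f_{\rm KC}\asymp\frac{h}{\varepsilon+h^{1/2}}\qquad (0\le\varepsilon\le\tfrac12), \tag{6}
$$

$$
f_{\rm GH}\asymp\frac{h}{\varepsilon+h^{1/3}}\qquad (h^{2/5}\le\varepsilon\le\tfrac12). \tag{7}
$$

*The lower bound in Eq. (7) also holds for $0\le\varepsilon<h^{2/5}$.*

Up to bounded factors, both laws have the scaling form $f=\varepsilon^{\beta}\Phi(h/\varepsilon^{\Delta})$, with $\Phi(x)\sim x$ for small $x$ and $\Phi(x)\sim x^{1/\delta_h}$ for large $x$. The restriction in Eq. (7) reads $x\le\varepsilon^{-1/2}$, so every value of the scaling variable is reached as $\varepsilon\to0$. With $\gamma$ the exponent of the linear response, we obtain:

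| | $\gamma$ | $\Delta$ | $\beta=\Delta-\gamma$ | $1/\delta_h$ |
|---|---|---|---|---|
| KC (mean-field DP) | 1 | 2 | 1 | 1/2 |
| GH | 1 | 3 | 2 | 2/3 |

For example, along $\varepsilon=h^{2/5}$ the KC response is still linear, $f\asymp h/\varepsilon=h^{3/5}$. The GH response has already saturated at $f\asymp h^{2/3}$.

The heuristic reason is the following. Strong links pass every spike in both directions, so waves started at different places in one cluster meet and annihilate. A critical cluster of diameter $L$ has about $L^2$ sites, and its waves overlap in time once $hL^3\sim1$. Such a cluster fires at a rate of about $1/L$. A fraction $1/L$ of the sites lie in clusters at least this large, which gives $f\sim L^{-2}\sim h^{2/3}$. The next two subsections prove the upper bound suggested by this picture.

### B. Counting waves in the GH model

A *chain* is a sequence of points $(x_i,t_i)$ with $x_i\in\mathcal C$ and $t_{i+1}-t_i>d(x_i,x_{i+1})$. By the triangle inequality, a subsequence of a chain is a chain. Let $G(t)$ be the length of the longest chain of trials up to time $t$.

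Write $\mathbb E_\omega$ for the average over the dynamical noise at fixed network and weights. For finite $\mathcal C$, the mean of $G(t)$ is subadditive, so

$$
\Lambda=\lim_{t\to\infty}\mathbb E_\omega G(t)/t\le\min(1,h|\mathcal C|)
$$

exists. We now show that, for $0<\varepsilon<1$ and $h\le c\varepsilon^2$,

$$
|f_{\rm GH}-\mathbb E\Lambda|\lesssim h^2\varepsilon^{-3}\ln(1/h). \tag{8}
$$

Fix the network and the weights, and let $D$ be the diameter of $\mathcal C$.

**Layers.** Join two firings $(x,t)$ and $(y,t')$ in $\mathcal C$ if $xy$ is a strong link and $|t-t'|\le1$. Call the connected components *layers*.

Firings of one site are at least three steps apart, so a firing is joined to at most one firing of each neighbor. A self-avoiding path of firings therefore projects to a non-backtracking path in the tree. Consequently a layer $L$ occupies a subtree of $\mathcal C$ and fires each of its sites once. Its firing time $t_L(x)$ changes by at most one across a link. We call $L$ *complete* if it covers $\mathcal C$.

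A *source* is a firing with no strong neighbor active at the preceding step. It is *spontaneous* if it is a trial, and *cooperative* otherwise. Starting from any firing $(x,t)$, we can step back through active strong neighbors until we reach a source $(z,t-d(z,x))$ of the same layer. We call this path a *ray*.

Up to time $t$, let:

- $F(t)$ be the number of firings of the root;
- $J(t)$ be the number of layers that have begun, and $I(t)$ the number of these that are not complete;
- $Q(t)$ be the number of cooperative sources in $\mathcal C$;
- $U(t)$ be the number of trials in $\mathcal C$ that found their site non-quiescent.

**Comparison with chains.** The firing times of two complete layers differ by at least three at every site. Their difference changes by at most two across a link, so it has the same sign throughout $\mathcal C$. Complete layers are thus totally ordered.

Take the last complete layer that fires the root by time $t$, and follow a ray back to a source. The previous complete layer fired that site earlier. Follow a ray back from that firing, and continue in the same way. The sources obtained form a chain. Removing the cooperative ones leaves a chain of trials, so

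$$
F(t)\le G(t)+Q(t)+I(t). \tag{9}
$$

Conversely, two firings in a chain cannot belong to one layer, since $|t_L(x)-t_L(y)|\le d(x,y)$. Every complete layer reaches the root within $D$ steps of its beginning. Therefore

$$
G(t)\le J(t)+U(t)\le F(t+D)+I(t)+U(t). \tag{10}
$$

Let $b_x$ be the supremum over $t$ of the probability, at fixed weights, that $(x,t)$ is a cooperative source. Put $b=\sum_{x\in\mathcal C}b_x$. Every layer contains a source, and each firing leaves its site non-quiescent for a mean time $1+1/r_2$. Hence

$$
\mathbb E_\omega Q(t)\le bt,\qquad
\mathbb E_\omega J(t)\le(h|\mathcal C|+b)t,\qquad
\mathbb E_\omega U(t)\lesssim h|\mathcal C|\,\mathbb E_\omega J(t). \tag{11}
$$

**Incomplete layers.** An incomplete layer $L$ has a strong link $xy$ with $x\in L$ and $y\notin L$. The site $y$ does not fire within one step of $t_L(x)$. It must therefore be refractory at both $t_L(x)-1$ and $t_L(x)$.

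Follow a ray from $(x,t_L(x))$ back to a source $(z,\tau)$. Then the following event holds:

> $E(z,\tau)$: there is a self-avoiding path $z=v_0,\dots,v_d$ in $\mathcal C$, with $d\ge1$, such that $v_i$ is quiescent at $\tau+i-1$ for every $i<d$, and $v_d$ is refractory at $\tau+d-2$ and $\tau+d-1$.

This event involves each site $v$ only before time $\tau+d(z,v)$, so it is independent of $\xi_z(\tau)$. Distinct layers have distinct sources, and therefore

$$
\mathbb E_\omega I(t)\le\mathbb E_\omega Q(t+D)+h\sum_{z\in\mathcal C}\ \sum_{\tau\le t+D}\mathbb P_\omega[E(z,\tau)]. \tag{12}
$$

Fix $z$ and let $g=1+\lceil r_2^{-1}\ln(1/h)\rceil$. On $E(z,\tau)$ there are two cases.

In the first case, the firing that made $v_d$ refractory took place before $\tau+d-g$. Then $\eta_{v_d}$ vanishes at the $g-1$ consecutive times ending at $\tau+d-1$. Summing over $v_d$, this has probability at most $|\mathcal C|(1-r_2)^{g-1}\le h|\mathcal C|$.

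In the second case, that firing took place at time $\tau+d-g$ or later. Let $L'$ be its layer. It meets the path in a segment $v_j,\dots,v_d$, where $v_j$ is the site of $L'$ nearest to $z$. Put $e_i=t_{L'}(v_i)-\tau-i$. Then

$$
-g\le e_d\le-3,\qquad e_{i-1}-e_i\in\{0,1,2\}.
$$

For $i<d$ the values $e_i=-1$ and $e_i=-2$ are impossible, because $v_i$ is quiescent at $\tau+i-1$. Steps of size at most two cannot jump over both values, so $-g\le e_j\le-3$. The number $t_{L'}(v_j)-j$ depends only on $L'$ and $z$. Each layer therefore accounts for at most $g$ values of $\tau$.

The inner sum in Eq. (12) is thus at most $(t+D)h|\mathcal C|+g\,\mathbb E_\omega J(t+2D)$. Combining Eqs. (9)–(12), every limit point of $\mathbb E_\omega F(t)/t$ lies within

$$
C\,\big[\,b+gh|\mathcal C|\,(h|\mathcal C|+b)\,\big] \tag{13}
$$

of $\Lambda$.

**Average over the disorder.** Section S2 proves that, for $h\le c\varepsilon^2$,

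$$
\mathbb E\,b\lesssim h^2\varepsilon^{-3},\qquad \mathbb E\,[\,|\mathcal C|\,b\,]\lesssim h^2\varepsilon^{-5}. \tag{14}
$$

With Eq. (4), the mean of expression (13) is then at most $Cgh^2\varepsilon^{-3}$. Since $0\le F(t)/t\le1$, Fatou's lemma applies to both the upper and the lower limit. This proves Eq. (8).

### C. The longest chain on a near-critical cluster

We next prove that, for all $\varepsilon\ge0$,

$$
\mathbb E\Lambda\lesssim h^{2/3}. \tag{15}
$$

For $0<s\le1$, let $K$ be the matrix $K_{xy}=e^{-s\,d(x,y)}$ on $\mathcal C$. Weight each chain of $j$ trials up to time $t$ by the factor $e^{st}e^{-s(t_j-t_1)}\ge1$. Using $\sum_{\tau>d}e^{-s\tau}\le e^{-sd}/s$, we get

$$
\mathbb P_\omega[G(t)\ge j]\le ht\,e^{st}\Big(\frac hs\Big)^{j-1}\mathbf 1^{\!\top}K^{j-1}\mathbf 1
\le ht|\mathcal C|\,e^{st}\Big(\frac{h\|K\|}{s}\Big)^{j-1}.
$$

If $\|K\|\le s/(eh)$, this gives $\mathbb E_\omega G(t)\le st+O(\ln t)$, and so $\Lambda\le s$.

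Let $\psi\ge0$ be the unit Perron eigenvector of $K$. Since $K_{xy}\le1$, we have $\|K\|\le(\psi\cdot\mathbf 1)^2$. It follows that

$$
\sum_{x\in\mathcal C}V_x(s)^2=|K\mathbf 1|^2\ge\|K\|^2(\psi\cdot\mathbf 1)^2\ge\|K\|^3 .
$$

Thus $\Lambda>s$ requires $\sum_xV_x(s)^2>(s/eh)^3$. By Eqs. (2) and (4),

$$
\mathbb E\Big[\mathbb 1_{|\mathcal C|\le A}\sum_{x\in\mathcal C}V_x(s)^2\Big]
=\mathbb E\big[\mathbb 1_{|\mathcal C|\le A}\,|\mathcal C|\,V_o(s)^2\big]\lesssim As^{-3}.
$$

Markov's inequality and the tail bound in Eq. (4) now give

$$
\mathbb P(\Lambda>s)\lesssim A^{-1/2}+Ah^3s^{-6}.
$$

For $s\ge h^{1/3}$ we choose $A=s^4/h^2$ and find $\mathbb P(\Lambda>s)\lesssim h/s^2$. For smaller $s$, the bound $\Lambda\le h|\mathcal C|$ gives $\mathbb P(\Lambda>s)\lesssim(h/s)^{1/2}$. Therefore

$$
\mathbb E\Lambda\lesssim\int_0^{h^{1/3}}\Big(\frac hs\Big)^{1/2}ds+\int_{h^{1/3}}^1\frac h{s^2}\,ds\lesssim h^{2/3},
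$$

which is Eq. (15).

We also have $\mathbb E\Lambda\le h\,\mathbb E|\mathcal C|\lesssim h/\varepsilon$. Together these give $\mathbb E\Lambda\lesssim h/(\varepsilon+h^{1/3})$.

For $\varepsilon\ge h^{2/5}$ and small $h$, the condition $h\le c\varepsilon^2$ is met. The error in Eq. (8), divided by $h/(\varepsilon+h^{1/3})$, is then at most $C(h^{1/5}+h^{2/15})\ln(1/h)$, which tends to zero. This proves the upper bound in Eq. (7). The lower bound is proved in Sec. S3, and Eqs. (5) and (6) in Sec. S4.

It also follows that $f_{\rm GH}/\mathbb E\Lambda\to1$ in this range. To leading order, the activity depends neither on $r_2$ nor on the weak links.

### D. Dynamical repertoire on parameter space

The hysteresis reported in Ref. [7] reflects the coexistence of a stable quiescent state and a self-sustained active state.

**Result 3.** *(a) In the KC model, for $\varepsilon\ge-1/2$ and any initial condition,*

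$$
\limsup_{t\to\infty}\rho(t)\lesssim h^{1/2}+\max(-\varepsilon,0). \tag{16}
$$

*(b) In the GH model with $r_2<1$, let $f_*=r_2/(1+2r_2)$, $w=(2-r_2)/(1-r_2)^2$ and $0<\delta<f_*$. Start the sites independently in states $0,1,2$ with probabilities $f_*,\,f_*,\,f_*/r_2$. If*

$$
\sqrt{\lambda T}\le\sqrt{(k-1)(f_*-\delta)}-\sqrt{\ln(w/\delta)}, \tag{17}
$$

*then $|\rho(t)-f_*|\le\delta$ for all $t$ and all $h\ge0$.*

Part (a) is proved in Sec. S4 and part (b) in Sec. S5.

By part (a) and Result 1, the KC model has no self-sustained activity wherever its quiescent state is stable. Its activity also has no jump at $\sigma_c$.

In the GH model, every $T>T_c$ that satisfies Eq. (17) supports two states. One has $f=O(h)$ and the other has $f\ge f_*-\delta$. For $r_2=0.3$, as in Ref. [7], the choice $\delta=0.02$ shows that this interval of $T$ is nonempty for all $k\ge130$. At large $k$ it extends from $\lambda T\simeq\ln k$ to at least $\lambda T=(f_*-o(1))k$. The value 130 is only a sufficient bound, since simulations show hysteresis at much lower degree.

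## IV. Discussion

Summarizing, the GH and KC models have the same linear response on fully rewired networks, but different critical scaling. The contrast found in Ref. [7] is thus not confined to high connectivity. It is present for every $k\ge4$.

Two separate features of the GH rule are involved. Summation of weak inputs sustains the active state above $T_c$, but Eq. (8) shows that it is negligible in the scaling window. The exponents come instead from the same links transmitting every spike in both directions. In the KC model, a second spike retraces $\ell$ links of an earlier one with probability at most $p^\ell$. In the GH model those links are always available. Mean-field treatments [8,11] discard this memory.

Several ingredients have precedents.

- Equation (3) is a standard branching threshold. It refines the estimate $T_c=\ln k/\lambda$ of Ref. [8]. For the KC model it agrees with the non-backtracking criterion that Zhang and Pei obtained by message passing [12].
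- The KC exponent 1/2 was found at mean-field level in Ref. [6].
- The annihilation heuristic of Sec. III A is that of Ohta and Yoshimura for regular lattices [13], applied here to critical clusters.
- Layers and chains adapt the relation between polynuclear growth and longest increasing sequences [14]. They are also related to the integer-valued representation of deterministic three-state excitable media by Gravner, Lyu and Sivakoff [15].
- The scales $h^{-1/3}$ and $h^{-2/3}$ appear in the work of Korchinski *et al.* on a stochastic spreading process [16]. There they govern the merging of avalanches rather than the mean activity.
- Result 3(b) is a counterpart, with refractoriness and quenched weights, of first-order transitions proved for threshold contact processes [17].

Almeira *et al.* [8] observed apparent response exponents that vary with $T$ above the transition, and suggested rare-region effects. For $\pi=1$, Result 1 excludes this as asymptotic behavior, and Eq. (7) gives a slow crossover in its place. Their exponents were measured at $\pi=0.6$, and we do not claim to have derived them.

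Three questions remain open.

1. We have not proved the upper bound in Eq. (7) at $\varepsilon=0$ exactly, where our control of cooperative sources and incomplete layers fails. It does hold there if $r_2=1$ and the weak links are deleted, because then $Q=I=0$ in Eq. (9).
2. The value $\beta=2$ is the exponent of the scaling form on the quiescent side. We have not determined how the activity grows below $T_c$.
3. For $\pi<1$, short loops allow a single wave to deliver two weak inputs at once, and the tree argument no longer applies.

The constants also depend on $k$, so the asymptotic regime may require $h$ far below the usual value $10^{-3}$.

To conclude, two neuronal rules can share a critical point and an exact linear response and still have different critical exponents. Exponents obtained with one rule should not be carried over to the other.

## Supplemental Material

### S1. Cluster estimates

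The bounds in this section hold for a root of either type. Let $\mu=\kappa q=1-\varepsilon$, and let $Z_d$ be the number of sites of $\mathcal C$ at depth $d$. The mean of $Z_d$ is a component of $q^dM^d\mathbf 1$. Since $M$ has positive entries, $\mathbb EZ_d\asymp\mu^d$. For $\varepsilon>0$ this gives $\mathbb E|\mathcal C|\asymp1/\varepsilon$. For the actual root, which is of type 1,

$$
\mathbb E|\mathcal C|=\big[(1-qM)^{-1}\mathbf 1\big]_1=(1-kq+kq^2/2)^{-1}. \tag{S1}
$$

For $\varepsilon\le0$ the mean is infinite.

To bound $\mathbb EV_o(s)^2$, classify pairs of sites by the depth $j$ of their last common ancestor. Below that ancestor the two lines of descent are independent, and offspring numbers have finite variance. For $\varepsilon\ge0$ and $0\le s\le1$ this gives

$$
\mathbb EV_o(s)^2\lesssim\sum_{j\ge0}\mu^je^{-2sj}\,(1-\mu e^{-s})^{-2}\lesssim(\varepsilon+s)^{-3}.
$$

The case $s=0$ bounds $\mathbb E|\mathcal C|^2$.

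Let $B_R=\sum_{d\le R}Z_d$, so that $B_R\le e\,V_o(1/(R+1))$. For $0\le\varepsilon\le1/2$ and $\varepsilon R\le2$, we obtain

$$
\mathbb EB_R\asymp R+1,\qquad \mathbb EB_R^2\lesssim(R+1)^3. \tag{S2}
$$

Now mark each site independently with probability $h$. Let $\theta_i$ be the probability that the cluster of a root of type $i$ is infinite or contains a mark. Then

$$
1-\theta_1=(1-h)(1-q\theta_1)^me^{-mq\theta_2},\qquad
1-\theta_2=(1-h)(1-q\theta_1)^{m-1}e^{-mq\theta_2}.
$$

Take $|\varepsilon|\le1/2$. Since $1-e^{-x}\le x-cx^2$ on $[0,m]$, these equations give

$$
\theta_i\le h+q\sum_jM_{ij}\theta_j-c\,\theta_2^2 .
$$

Since $m\ge2$, they also give $\theta_2\ge q\theta_1$. Multiplying by the positive left eigenvector of $M$, we find $\varepsilon\Theta+c\Theta^2\le Ch$, where $\Theta$ is a positive combination of $\theta_1$ and $\theta_2$. Hence $\theta=\max_i\theta_i$ satisfies

$$
\theta\lesssim\frac h{\varepsilon+h^{1/2}}\quad(\varepsilon\ge0),\qquad
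\theta\lesssim|\varepsilon|+h^{1/2}\quad(-\tfrac12\le\varepsilon<0). \tag{S3}
$$

For $\varepsilon>1/2$ the first bound follows from $\theta_i\le h\,\mathbb E|\mathcal C|$.

With $h=1/A$, a cluster larger than $A$ contains a mark with probability at least $1-e^{-1}$. So Eq. (S3) gives the tail bound, which completes Eq. (4).

### S2. Cooperative sources

For $y\ne o$, define $X_y(0)=0$. For $t\ge1$ set $X_y(t)=1$ if at least one of the following holds, and $X_y(t)=0$ otherwise:

1. $(y,t)$ is a trial.
2. A child $z$ joined to $y$ by a strong link has $X_z(t-1)=1$.
3. At least two children $z$ of $y$ have $X_z(t-1)=1$.

The variable $X_y(t)$ depends only on the subtree of $y$.

We claim that $X_y(t)=1$ whenever $y$ is active and its parent is quiescent at time $t$. Indeed, the parent was then not active at $t-1$, so $y$ was excited by a trial or by its children. Since $y$ was quiescent at $t-1$, each child active at that time has $X_z(t-1)=1$ by induction. A single child suffices only through a strong link. This proves the claim.

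Let $a_i(t)=\mathbb P[X_y(t)=1]$ for $y$ of type $i$. Distinct subtrees are independent, so

$$
a_i(t)\le h+q\sum_jM_{ij}a_j(t-1)+C\max_ja_j(t-1)^2 .
$$

Let $v$ be the right Perron eigenvector of $M$, with smallest component 1. If $a(t-1)\le(2h/\varepsilon)v$, then

$$
a(t)\le\big[h+(1-\varepsilon)\,2h/\varepsilon+Ch^2/\varepsilon^2\big]\,v\le(2h/\varepsilon)\,v
$$

for $h\le c\varepsilon^2$. The bound therefore holds at all times.

At fixed weights, $\mathbb P_\omega[X_y(t)=1]$ is nondecreasing in $t$, because increasing $t$ admits one more generation of trials. By monotone convergence, its limit $\alpha_y$ satisfies $\mathbb E\alpha_y\lesssim h/\varepsilon$.

A cooperative source at the root requires two weakly linked neighbors that are active while the root is quiescent. Thus $b_o\le\sum\alpha_y\alpha_{y'}$, summed over pairs of such neighbors. Given the links of the root, the $\alpha_y$ behind weak links are independent of each other and of $\mathcal C$. The degree has all moments, so Eqs. (2) and (4) give, for $j=1,2$,

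$$
\mathbb E\big[|\mathcal C|^{j-1}b\big]=\mathbb E\big[|\mathcal C|^jb_o\big]\lesssim\varepsilon^{1-2j}(h/\varepsilon)^2 .
$$

This is Eq. (14).

### S3. Lower bound for the GH model

For a site $x$ and an integer $a$, let $t^*$ be the last time $t^*\le a$ with $\eta_x(t^*)=1$. Put $\ell_x(a)=t^*-1$. The lag $a-\ell_x(a)$ has mean $1/r_2$.

If $x$ is non-quiescent at a time $a'\ge a$, then it fired during $[\ell_x(a),a']$. Otherwise it would be refractory at both $t^*-1$ and $t^*$, which is impossible.

Condition on the weighted tree and the trials, and let $R\ge1$. Suppose there is a trial $(v_0,\tau)$ with $t<\tau\le t+R$ and a strong path $v_0,\dots,v_d=o$ with $d\le R$. Set $a_{-1}=\tau-1$ and $a_i=\ell_{v_i}(a_{i-1})$.

The site $v_0$ is non-quiescent at $\tau-1$ or $\tau$, so it fires during $[a_0,\tau]$. If $v_i$ fires at a time $t'\in[a_i,\tau+i]$, then $v_{i+1}$ is non-quiescent at $t'$ or $t'+1$. Hence $v_{i+1}$ fires during $[a_{i+1},\tau+i+1]$.

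The lags use recovery variables of distinct sites, so their sum has mean at most $2R/r_2$. By Markov's inequality, the root fires during $[t-4R/r_2,\,t+2R]$ with probability at least $1/2$.

Let $H=hRB_R$. A trial of the required kind exists with probability at least $1-e^{-H}\ge H/(1+H)$. Averaging over $t$ and applying the Cauchy-Schwarz inequality,

$$
f\gtrsim\frac1R\,\mathbb E\frac H{1+H}\ge\frac1R\,\frac{(\mathbb EH)^2}{\mathbb EH+\mathbb EH^2}.
$$

For $0\le\varepsilon\le1/2$, choose $R=\lceil(\varepsilon+h^{1/3})^{-1}\rceil$. Equation (S2) gives $\mathbb EH\asymp hR^2$ and $\mathbb EH^2\lesssim h^2R^5\lesssim hR^2$. Thus $f\gtrsim hR$, which is the lower bound in Eq. (7).

### S4. The KC model and the linear response

Fix $t$ and write $|x|=d(o,x)$. Mark $x$ if $(x,t-|x|)$ is a trial. In the KC model, call the link from $x$ to its parent *open* if it would transmit a firing of $x$ at time $t-|x|$. In the GH model, call it open if it is strong. After averaging over the weights, links are open independently with probability $q$.

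A marked site in the open cluster of the root is *clear* if every site $v$ on its path to the root, ends included, is quiescent at time $t-|v|-1$. A clear site makes the root fire at time $t$. For $R<t$, let $Y_0$ count the marked sites of the cluster up to depth $R$, and let $Y\le Y_0$ count the clear ones.

**Upper bound for KC.** Any firing can be traced back through transmissions to a trial or to time 0. The trace does not backtrack, since no site fires twice two steps apart. If the root fires at $t$, its open cluster therefore contains a mark or reaches depth $t$.

It follows that $\limsup_t\rho(t)\le\theta_1$ for any initial condition. Equation (S3) then gives Eq. (16) and the upper bound in Eq. (6).

**Lower bound for KC.** Let $0\le\varepsilon\le1/2$, so that $p\le2/\kappa<0.6$. Condition on an open path $o=v_0,\dots,v_d$ ending at a marked site, with $d\le R$. Each $v_i$ has on average at most $k$ children off the path, and their subtrees are unaffected by the conditioning.

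If $v_d$ is not clear, some $v_i$ fired at one of the $n$ times preceding $t-i$. Trace that firing back. The trace runs along the path for some number $\ell\ge0$ of links, in one of two directions. It then ends at a trial on the path, or enters a side branch and ends at a trial there.

All the variables it uses differ from the conditioned ones in site, time or direction. Each path link transmits with probability at most $p$, whatever its weight. The conditional probability that $v_d$ is not clear is therefore at most

$$
(R+1)\,n\sum_{\ell\ge0}2p^\ell\,(h+k\theta)\lesssim\frac{(R+1)\,h}{\varepsilon+h^{1/2}} .
$$

This is at most $1/2$ if $R+1=\lceil c/(\varepsilon+h^{1/2})\rceil$ with $c$ and $h$ small. Equation (S2) then gives

$$
\mathbb EY\gtrsim h(R+1),\qquad \mathbb EY_0^2\le h\,\mathbb EB_R+h^2\,\mathbb EB_R^2\lesssim h(R+1).
$$

Hence $\rho(t)\ge(\mathbb EY)^2/\mathbb EY_0^2\gtrsim h(R+1)$, which completes Eq. (6).

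**Linear response of both models.** For $\varepsilon>0$ we have $f\le h\,\mathbb E|\mathcal C|+o(h)$. For KC this follows from $\theta_1\le h\,\mathbb E|\mathcal C|$, and for GH from Eq. (8).

For the converse, fix any $\varepsilon$ and any $R$. Let $\mathcal B$ be the ball of radius $R$ in the full tree, and let $C_R$ denote constants that may depend on $R$. We have

$$
\rho(t)\ge\mathbb EY-\mathbb E[Y_0(Y_0-1)]\ge h\,\mathbb EB_R-\mathbb E(Y_0-Y)-C_Rh^2 .
$$

The trial $(x,t-|x|)$ cannot influence a site $v$ before time $t-|v|$. Therefore

$$
\mathbb E(Y_0-Y)\le h\,\mathbb E\Big[|\mathcal B|\sum_{v\in\mathcal B}\mathbb 1\{v\text{ is non-quiescent at }t-|v|-1\}\Big].
$$

Average over $t$, and apply Eq. (2) and the Cauchy-Schwarz inequality. The mean fraction of time the root is non-quiescent is at most a constant times its mean firing rate. Along any sequence of times on which that rate converges to $f$, we obtain

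$$
f\ge h\big[\mathbb EB_R-C_R(f^{1/2}+h)\big].
$$

If $f/h$ stays bounded along a sequence $h\to0$, then $f\to0$ along it. Hence $\liminf f/h\ge\mathbb EB_R$ for every $R$. Letting $R\to\infty$ and using Eq. (S1) proves Result 1.

### S5. The self-sustained state of the GH model

Give each site a reference chain with the same initial state and the same recovery variables, but with state 0 always followed by state 1. These chains are independent and stationary. Each is active with probability $f_*$.

For a site $y$ and a time $t$, let $s\le t$ be the last time with $\eta_y(s-1)=\eta_y(s)=0$. The number $t-s+2$ is a waiting time for two consecutive zeros, so its mean is $(1-r_2)^{-1}+(1-r_2)^{-2}=w$. We make two definitions, recursively in time:

- $y$ is *certified* at $t$ if it is supplied at every time from $\max(0,s-2)$ to $t-1$.
- $y$ is *supplied* at $t$ if its links to children that are certified at $t$, and active at $t$ in their reference chains, have total weight at least $T$.

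By induction, a certified site agrees with its reference chain. Indeed, a supplied site receives an input of at least $T$, so it follows the reference rule. If $s<2$, it has done so since time 0. If $s\ge2$, the two zeros bring both the site and its reference chain to state 2 at time $s$, whatever their states at $s-2$.

Every site is certified at time 0. Suppose that, at all times before $t$, a site of either type fails to be certified with probability at most $\delta$. At each such time, the children of $y$ contribute to the supply independently, each with probability at least $f_*-\delta$. These events are also independent of the weights of their links to $y$.

There are at least $m-1$ children of type 1 and a Poisson($m$) number of type 2. Put $\nu=(k-1)(f_*-\delta)$. Chernoff's bound and Eq. (17) give

$$
\mathbb P(y\text{ is not supplied})\le\inf_{u\ge0}\exp\Big(uT-\frac{\nu u}{\lambda+u}\Big)
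=e^{-(\sqrt\nu-\sqrt{\lambda T})^2}\le\frac\delta w .
$$

The supply of $y$ is independent of $\eta_y$. A union bound over at most $t-s+2$ times shows that $y$ fails to be certified at $t$ with probability at most $\delta$. This closes the induction.

At every time, the root thus agrees with its reference chain with probability at least $1-\delta$. This proves Result 3(b).
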